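\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}

\title[The squeezing function and weakly pseudoconvex points]{Non-strictly pseudoconvex domains whose squeezing function tends to one: sharp rates, size and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

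\begin{document}

\begin{abstract}
Forn\ae ss and Wold found a bounded convex $C^2$ domain with one weakly pseudoconvex boundary point whose squeezing function tends to one at the boundary. We show that the weakly pseudoconvex points of such a domain can occupy all but an arbitrarily small fraction of the boundary area. A Dini condition on the rate of convergence is the exact threshold for such points to exist, and a square Dini condition is the exact threshold for them to have positive measure. We also determine which moduli of continuity the second derivatives of the boundary can have.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n\ge2$, be a bounded domain, let $\delta$ be the distance to $b\Omega$, and let $\B$ be the unit ball. By an \emph{$\eta$-chart} at $x\in\Omega$ we mean a holomorphic embedding $f:\Omega\to\B$ with $f(x)=0$ and $(1-\eta)\B\subset f(\Omega)$. The squeezing function $S_\Omega(x)$ is the supremum of the numbers $1-\eta$ for which such a chart exists. Strictly pseudoconvex $C^2$ domains satisfy
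\begin{equation}\label{limit}
\lim_{x\to b\Omega}S_\Omega(x)=1
\end{equation}
by \cite{DFW,DGZ}, and \eqref{limit} implies pseudoconvexity by \cite{Y}. We ask how far from strictly pseudoconvex a $C^2$ domain with this property can be.

Zimmer proved that \eqref{limit} implies strict pseudoconvexity for convex domains of class $C^\infty$ \cite{Z1}, and later of class $C^{2,\alpha}$ \cite{Z2}. After results on finite type domains \cite{JK,N}, Qin \cite{Q} recently proved this for all pseudoconvex $C^{2,\alpha}$ domains. In the other direction, Forn\ae ss and Wold \cite{FW} constructed a convex $C^2$ domain which satisfies \eqref{limit} and fails to be strictly pseudoconvex at a single point. Their construction gives neither a rate in \eqref{limit} nor a modulus of continuity for the second derivatives, and they asked for the smoothness at which such examples cease to exist \cite[Problem 4.2]{FW}.

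For a pseudoconvex $C^2$ domain, let $\cW(\Omega)$ be the set of boundary points that are not strictly pseudoconvex, and let $\sigma$ be surface measure. A \emph{gauge} is a positive nondecreasing function $\varepsilon$ on $(0,1]$ with $\varepsilon(0+)=0$. It is \emph{slow} if $\log\varepsilon(t)/\log t\to0$ as $t\to0$. We quantify \eqref{limit} by
\begin{equation}\label{rate}
S_\Omega(x)\ge1-\varepsilon(\delta(x))\qquad\text{for all $x$ close to $b\Omega$.}
\end{equation}
If $\omega$ is a concave gauge, $\Omega$ is of class $C^{2,\omega}$ if the second derivatives of some defining function have modulus of continuity $O(\omega)$.

\begin{theorem}\label{main}
Let $n\ge2$, let $\varepsilon$ be a slow gauge, and let $\omega$ be a concave gauge. Among bounded pseudoconvex $C^2$ domains $\Omega\subset\C^n$:
\begin{itemize}
\item[(i)] there is one with \eqref{rate} and $\cW(\Omega)\ne\emptyset$ if and only if $\int_0^1\varepsilon(t)\,dt/t=\infty$;
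\item[(ii)] there is one with \eqref{rate} and $\sigma(\cW(\Omega))>0$ if and only if $\int_0^1\varepsilon(t)^2\,dt/t=\infty$;
\item[(iii)] there is one of class $C^{2,\omega}$ with \eqref{limit} and $\cW(\Omega)\neq\emptyset$ if and only if $\omega$ is slow.
\end{itemize}
All the examples can be chosen convex. Given $\gamma>0$, those in \textup{(ii)} and \textup{(iii)} can moreover be chosen so that the second fundamental form of $b\Omega$ vanishes on a set of measure at least $(1-\gamma)\sigma(b\Omega)$.
\end{theorem}

For instance, the rate $|\log\delta|^{-\beta}$ allows weakly pseudoconvex points exactly when $\beta\le1$, and a set of them of positive measure exactly when $\beta\le1/2$. By (iii), Dini continuity of the second derivatives does not suffice in the theorems of Zimmer and Qin. One cannot take $\gamma=0$, since a bounded $C^2$ domain has a nonempty open set of strictly convex boundary points.

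The three ``only if'' statements follow from the next theorem, in which no gauge is assumed to be slow. We write $\nu_p$ for the inner unit normal at $p\in b\Omega$ and $p_t=p+t\nu_p$ for $0<t\le T$, where $T>0$ is small. We write $\cL$ for the determinant of the Levi form of $-\delta$ on the complex tangent space.

\begin{theorem}\label{converse}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex $C^2$ domain.
\begin{itemize}
\item[(a)] If $p\in\cW(\Omega)$, then $\int_0^T(1-S_\Omega(p_t))\,dt/t=\infty$. If in addition $S_\Omega(p_t)\to1$ and $\Omega$ is of class $C^{2,\omega}$, there are $c,C>0$ such that, for small $r$,
\begin{equation}\label{tradeoff}
\omega(r)\ge c\exp\Big(-C\int_{r^3}^T(1-S_\Omega(p_t))\frac{dt}t\Big).
\end{equation}
\item[(b)] If \eqref{rate} holds for a gauge with $\int_0^1\varepsilon(t)^2\,dt/t<\infty$, then $\int_{b\Omega}\log\cL\,d\sigma>-\infty$.
\end{itemize}
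\end{theorem}

The closest earlier work is \cite{Q}. For $C^2$ boundaries, Qin shows that $S_\Omega(p_t)\to1$ excludes analytic discs in $b\Omega$ through $p$ and forces the Bergman kernel at $p_t$ to be $t^{-n-1+o(1)}$. The ``only if'' part of (iii) can also be deduced from his results. Reading normal translations in charts as a semigroup on the ball is the method of \cite{Q}, and the use of contraction rates along the normal goes back to \cite{Z2}. What we add to this method is an error bound that is linear in $1-S_\Omega$ and valid at every scale. The exponent in (ii) is suggested by Carleson's square Dini condition for absolute continuity \cite{C}, see also \cite{DN}, and our stopped martingale is in the spirit of Kahane's construction \cite{K}.

Section 2 contains the examples, and Section 3 the proof of Theorem \ref{converse}. Both use lemmas that are proved in Section 4. We close with some questions.

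\section{The construction}

\subsection{The construction in $\R^{2n}$ and approximation by quadrics}

Fix $A\ge1$, an exponent $q\in\{1,2\}$, and a positive nonincreasing sequence $(a_k)_{k\ge0}$ with
\begin{equation}\label{admissible}
a_k\to0,\qquad a_{k+1}\ge a_k/2,\qquad \sum a_k^q=\infty.
\end{equation}
In this section the constants $c,C$ depend only on $n$ and $A$, and $a_0$ is assumed small in terms of $n$ and $A$. Put
\[
\Lambda=10^4,\qquad \beta_k=A\exp\Big(-\frac1{100}\sum_{j<k}a_j^q\Big).
\]
A \emph{$k$-interval} is an interval $[l\Lambda^{-k},(l+1)\Lambda^{-k})$ with $l\in\mathbb Z$. We define $1$-periodic functions $u_k$ on $\R$, starting from $u_0=1$. Let $X_k(x)$ be the mean of $u_k$ over the $k$-interval containing $x$, let $E_k=\{x:X_j(x)\le\beta_j\text{ for all }j\le k\}$, and set
\begin{equation}\label{uk}
u_{k+1}(x)=u_k(x)+a_kX_k(x)\mathbf 1_{E_k}(x)\sin(2\pi\Lambda^kx).
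\end{equation}
The set $E_k$ is a union of $k$-intervals. On each $k$-interval the added term has mean zero and vanishes at the endpoints. In particular $u_k$ is Lipschitz.

\begin{lemma}\label{density}
The $u_k$ are positive, bounded by $2A$, and converge uniformly to a function $u$ with
\begin{equation}\label{modulus}
|u(x)-u(y)|\le C\beta_k\qquad\text{for }|x-y|\le\Lambda^{-k}.
\end{equation}
The set $E=\bigcap\overline{E_k}$ is nonempty, and $u=0$ on $E$. If $q=2$, then $|[0,1]\setminus E|\le A^{-1/2}$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{induct}
u_k>0,\quad |u_k'|\le\frac{a_k\Lambda^k}{100}u_k\ \text{ a.e.},\quad \Big|\frac{u_k}{X_k}-1\Big|\le\frac{a_k}{50},\quad \Big|\frac{u_{k+1}}{u_k}-1\Big|\le2a_k.
\end{equation}
The first two statements imply the other two. Together they give $u_{k+1}>0$ and
$|u_{k+1}'|\le13a_k\Lambda^ku_k\le52a_{k+1}\Lambda^ku_{k+1}$, which closes the induction.

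On $E_k$ both $u_k$ and $u_{k+1}$ are at most $2\beta_k$, and off $E_k$ we have $u_j=u_k$ for $j\ge k$. It follows that $u_j\le2\beta_k$ on $E_k$ for all $j\ge k$. Since $E_0=\R$ and $\beta_k\to0$, we get $u_k\le 2A$, uniform convergence with $|u-u_k|\le2\beta_k$, and $u=0$ on $E$. Also $|u_k'|\le2\pi\sum_{j<k}\Lambda^j\beta_j\le C\Lambda^k\beta_k$, which gives \eqref{modulus}.

On a $k$-interval $I\subset E_k$ write $X_{k+1}=X_k(1+a_k\xi)$. Then $\xi$ has mean zero on $I$, and $|\xi-\sin(2\pi\Lambda^kx)|\le1/10$ by \eqref{induct}. So $\xi\le-9/10$ on some $(k+1)$-interval in $I$, and this interval belongs to $E_{k+1}$. By periodicity and compactness, $E\neq\emptyset$.

Let $q=2$ and $M_k=(X_k/\beta_k)^{1/2}$. The mean of $\xi^2$ on $I$ is at least $1/3$, and $\sqrt{1+y}\le1+y/2-y^2/10$ for small $|y|$. So the mean of $M_{k+1}$ on $I$ is at most $(1-a_k^2/30)e^{a_k^2/200}M_k\le M_k$. Since $M_{k+1}>1$ on $E_k\setminus E_{k+1}$, we obtain, working in $[0,1)$,
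\[
|E_k\setminus E_{k+1}|\le\int_{E_k}M_k-\int_{E_{k+1}}M_{k+1}.
\]
Summing over $k$ and using $M_0=A^{-1/2}$ finishes the proof.
\end{proof}

Let $\phi$ be the convex function with $\phi''=u$ and $\phi(0)=\phi'(0)=0$. We claim that
\begin{equation}\label{taylor}
|\phi'(x+h)-\phi'(x)-u_k(x)h|\le Ca_k\Lambda^{-k}u_k(x)
\end{equation}
for $|h|\le\Lambda^{-k}$, and for all $h$ if $k=0$. Indeed, between $x$ and $x+h$ we have $|u_k-u_k(x)|\le a_ku_k(x)$, and $X_j\le2^{j-k+2}u_k(x)$ for $j\ge k$, by \eqref{induct}. Only the two $j$-intervals at the ends contribute to the integral of $u_{j+1}-u_j$, so this integral has modulus at most $2a_k\Lambda^{-j}2^{j-k+2}u_k(x)$. Summing over $j\ge k$ proves \eqref{taylor}.

Our domain is
\begin{equation}\label{domain}
\Omega=\{x\in\R^{2n}=\C^n:\rho(x)<\lambda\},\qquad \rho(x)=\phi(x_1)+\dots+\phi(x_{2n}),
\end{equation}
for a suitable $\lambda\in[1,5n]$. By \eqref{taylor} with $k=0$ we have $|\nabla\rho(x)-x|\le Ca_0\le1/100$. So $\Omega$ is a bounded convex $C^2$ domain containing $\B$, and $1\le|\nabla\rho|\le C$ on $b\Omega$. The Hessian of $\rho$ vanishes on $E^{2n}$.

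If $q=1$, we pick $y\in E\cap[1,2]$ and $\lambda=\rho(y,\dots,y)$, so that $\cW(\Omega)\ne\emptyset$. If $q=2$, the coarea formula gives
\[
\int_1^2\sigma(\{\rho=\lambda\}\setminus E^{2n})\,d\lambda\le C(n)A^{-1/2}.
\]
Taking $A$ large in terms of $n$ and $\gamma$, we can therefore choose $\lambda$ with $\sigma(b\Omega\cap E^{2n})\ge(1-\gamma)\sigma(b\Omega)$.

The next lemma says that $b\Omega$ is close to a quadric at every point and every scale. Put $t_j=2^{-j}$ and $\alpha_j=a_{\lfloor j/40\rfloor}$, and note that
\begin{equation}\label{alpha}
\alpha_j\le2^{1+(m-j)/40}\alpha_m\qquad\text{for }j\le m.
\end{equation}

\begin{lemma}\label{quadrics}
Let $p\in b\Omega$ and $B(h)=\rho(p+h)-\rho(p)-d\rho_p(h)$. There are positive definite diagonal quadratic forms $Q_j\le A|h|^2$ on $\R^{2n}$, $j\ge0$, with $Q_0=|h|^2/2$, such that
\begin{equation}\label{BQ}
|B(h)-Q_j(h)|\le C\alpha_jt_j\qquad\text{if }Q_j(h)\le t_j.
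\end{equation}
For $j=0$ the estimate also holds whenever $p+h\in\overline\Omega$. Moreover $|Q_{j+1}-Q_j|\le C\alpha_jQ_j$.
\end{lemma}

\begin{proof}
Write $p=(p_1,\dots,p_{2n})$. Let $k_i$ be the largest $k\ge1$ with $u_k(p_i)\Lambda^{-2k}\ge2t_j$, and let $k_i=0$ if there is none. Set $Q_j(h)=\frac12\sum_i u_{k_i}(p_i)h_i^2$. By maximality and \eqref{induct},
\[
\Lambda^{-3k_i}\le u_{k_i}(p_i)\Lambda^{-2k_i}\le Ct_j.
\]
As $\Lambda^3<2^{40}$, we get $k_i\ge j/40-C$, so $a_{k_i}\le C\alpha_j$. If $Q_j(h)\le t_j$, then $|h_i|\le(2t_j/u_{k_i}(p_i))^{1/2}$, which is at most $\Lambda^{-k_i}$ when $k_i\ge1$. Integrating \eqref{taylor} gives \eqref{BQ}, and also the statement for $j=0$. For the last assertion, apply \eqref{BQ} for $j$ and $j+1$ on the set $\max(Q_j,Q_{j+1})=t_{j+1}$ and use homogeneity.
\end{proof}

\subsection{Estimating the squeezing function}

\begin{proposition}\label{squeeze}
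If $x\in\Omega$ is close enough to $b\Omega$ and $\delta(x)\le2^{-40l}$, $l\in\mathbb N$, then $S_\Omega(x)\ge1-Ca_l$.
\end{proposition}

The forms $Q_j$ may be very eccentric, so we cannot compare $\Omega$ with Euclidean balls as in \cite{FW}. We remove the pluriharmonic parts of the $Q_j$ one scale at a time, using holomorphic cut-off functions.

\begin{proof}
Let $p$ be the boundary point nearest to $x$, put $\nu=\nu_p$, and translate so that $p=0$. Let $w(h)=|\nabla\rho(p)|\langle h,\nu\rangle$ and $z(h)=h-\langle h,\nu\rangle\nu$. Then $\Omega=\{\re w>B\}$. Put $\tau=w(x)$, which is comparable to $\delta(x)$, and choose $k$ with $t_{k+1}<\tau\le t_k$.

Write $Q_j=H_j+\re P_j$, with $H_j$ Hermitian and $P_j$ a holomorphic quadratic form. Evaluating the inequalities of Lemma \ref{quadrics} at the points $e^{i\theta}h$ gives
\begin{equation}\label{HP}
P_0=0,\qquad |P_j|\le H_j\le A|h|^2,\qquad |H_{j+1}-H_j|+|P_{j+1}-P_j|\le C\alpha_jH_j.
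\end{equation}
Hence the norms $N_j=|w|/t_j+(2H_j/t_j)^{1/2}$ satisfy $1.4N_j\le N_{j+1}\le2N_j$.

\emph{Cut-off functions.} Fix $j$. In complex coordinates, $Q_j=\sum_{\mu=1}^n\big(b_\mu(\re h_\mu)^2+b_\mu'(\im h_\mu)^2\big)$. Let $\xi_\mu=((b_\mu+b'_\mu)/2t_j)^{1/2}h_\mu$ if $b_\mu\ge b'_\mu$, and let $\xi_\mu$ be $i$ times this function otherwise. Put $\xi_0=0$. Then $\sum|\xi_\mu|^2=H_j/t_j$ and $(\re\xi_\mu)^2\le Q_j/t_j$.

The function $B$ is convex and nonnegative, $B(0)=0$, and $B\ge t_j/2$ where $Q_j=t_j$. Therefore $(Q_j/t_j)^{1/2}\le1+2B/t_j$ everywhere. It follows that the affine functions $\ell_\mu=1+w/t_j+\xi_\mu/2$ satisfy $\re\ell_\mu\ge1/2$ and $\max_\mu|\ell_\mu|\ge c(1+N_j)$ on $\overline\Omega$. So $\chi_j=\prod_{\mu=0}^n\ell_\mu^{-3}$ is holomorphic near $\overline\Omega$, and on $\overline\Omega$
\begin{equation}\label{cutoff}
|\chi_j|+t_j|\partial_\nu\chi_j|\le C(1+N_j)^{-3},\qquad|1-\chi_j|\le CN_j.
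\end{equation}
Here $\partial_\nu$ is the complex derivative in the direction $\nu$.

\emph{The embedding.} Set
\[
W=w-\sum_{j<k}(P_{j+1}-P_j)\chi_j.
\]
By \eqref{HP} and polarization, $|P_{j+1}-P_j|\le C\alpha_jt_jN_j^2$ and $|\partial_\nu(P_{j+1}-P_j)|\le C\alpha_jN_j$. Since the $N_j$ grow geometrically,
\[
|\partial_\nu(W-w)|\le Ca_0\sum_j\frac{N_j+N_j^2}{(1+N_j)^3}\le Ca_0\qquad\text{on }\overline\Omega.
\]
Thus $|W(x)-\tau|\le Ca_0\tau$ and $\re\partial_\nu W>0$. Integrating along segments in the convex fibres of $z$, we see that $(W,z)$ is injective on $\Omega$.

Given $h\in\overline\Omega$, let $m$ be the largest index in $\{0,\dots,k\}$ with $N_m(h)\le1$, and let $m=0$ if there is none. Then $N_j\le C(1.4)^{j-m}$ for $j\le m$, and $N_m\ge1/2$ if $m<k$. We have
\[
W-w+P_m=\sum_{j<m}(P_{j+1}-P_j)(1-\chi_j)-\sum_{m\le j<k}(P_{j+1}-P_j)\chi_j.
\]
The terms of the first sum are bounded by $C\alpha_jt_jN_j^3\le C\alpha_j(3/4)^{m-j}t_m$, and those of the second by $C\alpha_jt_j$. By \eqref{alpha} and Lemma \ref{quadrics},
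\begin{equation}\label{West}
W=w-P_m+O(\alpha_mt_m),\qquad \re W=(\re w-B)+H_m+O(\alpha_mt_m).
\end{equation}
Since $\re w\ge B$ and $|P_m|\le H_m$, this gives $\tau+H_m+|w|\le3|W+\tau|+Ca_0t_m$. The left side is at least $t_m/32$: use $\tau$ if $m=k$, and $N_m\ge1/2$ otherwise. Hence $|W+\tau|\ge ct_m$.

Choose a linear map $Z:\C^n\to\C^{n-1}$ with $|Z(h)|^2=H_k(z(h))$. Then
\[
\Psi=\Big(\frac{W-\tau}{W+\tau},\frac{2\sqrt\tau\,Z}{W+\tau}\Big)
\]
is holomorphic near $\overline\Omega$ and injective on $\Omega$, we have $|\Psi(x)|\le1/4$, and
\[
1-|\Psi|^2=\frac{4\tau\,(\re W-H_k(z))}{|W+\tau|^2}.
\]

\emph{The image of the boundary.} Let $h\in b\Omega$, so that $\re w=B$. Since $|h-z|\le|w|\le Ct_m$ and $H_m(h)\le Ct_m$, we get from \eqref{HP}
\[
|H_m(h)-H_m(z)|\le Ct_m^{3/2},\qquad |H_k(z)-H_m(z)|\le C\alpha_m2^{(k-m)/4}t_m.
\]
Together with \eqref{West} and \eqref{alpha}, this yields
\[
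\big|1-|\Psi(h)|^2\big|\le C2^{m-k}\big(\alpha_m2^{(k-m)/4}+t_m^{1/2}\big)\le C(\alpha_k+t_k^{1/2})=:\eta.
\]
By the maximum principle, $\Psi(\Omega)\subset(1+\eta)\B$. The ball $(1-\eta)\B$ meets $\Psi(\Omega)$ but not its boundary, so it is contained in $\Psi(\Omega)$. Lemma \ref{mobius} gives $S_\Omega(x)\ge1-C\eta$. Finally, $t_k^{1/2}\le\alpha_k$ for large $k$, and $\alpha_k\le Ca_l$ because $k\ge40l-C$.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorem \ref{main}]
It remains to choose $(a_k)$. We take $q=1$ in (i), and $q=2$ in (ii) and (iii).

In (i) and (ii), put $b_l=\varepsilon(2^{-40(l+1)})$, so that $\sum b_l^q=\infty$, and let $a_l=\kappa\inf_{i\ge0}2^ib_{l+i}$ with $\kappa>0$ small. This sequence is nonincreasing, $a_l\le2a_{l+1}$, and $a_l\le\kappa b_l$. Since $\varepsilon$ is slow, $2^ib_{2i}\to\infty$. Treating $i\le l$ and $i>l$ separately, we get $a_l\ge\kappa b_{2l}$ for large $l$. So \eqref{admissible} holds, and Proposition \ref{squeeze} gives \eqref{rate} if $\kappa$ is small enough.

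In (iii), put $b_k=\sup_{j\ge k}(100|\log\omega(\Lambda^{-j-1})|/j)^{1/2}$ for $k\ge1$. This tends to zero because $\omega$ is slow. Choose $a_0$ small and $a_k=\max(a_{k-1}/2,\min(a_0,b_k))$. For large $k$ we have
\[
\frac1{100}\sum_{j<k}a_j^2\ge\frac{kb_k^2}{100}\ge|\log\omega(\Lambda^{-k-1})|.
\]
So \eqref{admissible} holds, and $\beta_k\le A\omega(\Lambda^{-k-1})$ for large $k$. By \eqref{modulus} the domain is of class $C^{2,\omega}$, and Proposition \ref{squeeze} gives \eqref{limit}.
\end{proof}

\section{Sharpness}

From now on $\Omega$ is any bounded pseudoconvex $C^2$ domain, and $\delta$ is the signed distance, positive in $\Omega$. It is $C^2$ near $b\Omega$. We fix $T\le1$ so small that $(p,t)\mapsto p_t$ parametrizes a collar and $\delta(p_t)=t$ for $t\le T$. There are $C_0,d_0>0$ with $C_0d_0\le1/2$ such that, for $p\in b\Omega$, $y\in\C^n$ and $h\in\C$,
\begin{equation}\label{cone}
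\delta(y+h\nu_p)\ge\delta(y)+\re h-C_0d|h|\qquad\text{if }|y-p|,|h|\le d\le d_0.
\end{equation}
The inverse of a chart $f$ is always denoted by $F$, and $\|G\|_r=\sup_{r\B}|G|$. Lengths of tangent vectors to $\B$ are measured in the Kobayashi metric. The Schwarz lemma gives $\|f'(y)\|\le1/\delta(y)$ for every chart. Applied on the disc $\{p+w\nu_p:|w-T|<T\}$, it also shows that a chart at $p_t$ satisfies
\begin{equation}\label{third}
|f(p_s)|\le\tfrac13+O(t)\qquad\text{for }t/2\le s\le t.
\end{equation}

Besides the coordinate $\zeta$ on $\B$ we use the Siegel coordinates $(W,Z)$, given by
\[
\zeta=\Big(\frac{W-1}{W+1},\frac{2Z}{W+1}\Big),\qquad R:=\re W-|Z|^2>0.
\]
The vector field $V=\partial/\partial W=\frac12(1-\zeta_1)(\mathbf e_1-\zeta)$ has length $1/(2R)$.

Let $J=\operatorname{diag}(1,\dots,1,-1)$, and let $\mathfrak m=i\,\mathfrak{su}(n,1)$ be the space of traceless matrices $M$ such that $JM$ is Hermitian. The action of $e^{hM}$ on the points $[\zeta:1]$ defines a holomorphic vector field $X_M$ on $\B$. The map $M\mapsto X_M$ is linear and injective, the fields $iX_M$ are the infinitesimal automorphisms of $\B$, and $g^*X_M=X_{g^{-1}Mg}$ for $g\in SU(n,1)$.

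\subsection{The normal vector in a chart}

Call a positive function $e$ on $(0,T]$ \emph{tame} if $e(0+)=0$ and $e(s)\le e(t)\max(s/t,t/s)^{1/100}$ for all $s,t$. Then $e(t)\ge ct^{1/100}$.

\begin{proposition}\label{structure}
Let $K\subset b\Omega$ be compact, let $e$ be tame, and suppose that $S_\Omega(p_t)>1-e(t)$ for all $p\in K$ and all small $t$. Then for $p\in K$ and small $t$ there is an $e(t)$-chart at $p_t$ such that
\begin{gather}
\|F-p\|_{0.9}\le Ce(t),\qquad \|t(F')^{-1}\nu_p-V\|_{0.9}\le Ce(t),\label{S1}\\
\|F'(0)\|\le C\sqrt t\,\exp\Big(C\int_t^Te(s)\frac{ds}s\Big),\label{S2}\\
\|\cJ/\cJ(0)-1\|_{1/2}\le Ce(t).\label{S3}
\end{gather}
Here $\cJ(\zeta)$ is the Jacobian determinant of $F$ with respect to $(W,Z)$, and $C$ does not depend on $p$ or $t$.
\end{proposition}

\begin{proof}
Fix $p\in K$ and $t_0\in(T/2,T]$. All estimates will be uniform in $p$ and $t_0$, and $k$ will always be large. Put $\nu=\nu_p$, $t_k=2^{-k}t_0$, $x_k=p_{t_k}$ and $e_k=e(t_k)$. Choose $e_k$-charts $f_k$ at $x_k$, and let $Y_k=t_k(F_k')^{-1}\nu$. We are free to rotate each chart by a unitary map.

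We have $|\det F_k'(0)|\ge t_k^n$, and $\log|\det F_k'|$ is pluriharmonic and bounded above on $0.95\B$. By Harnack's inequality, for each fixed $k$ the quantities $\|Y_k\|_{0.9}$ and $\|\log(\cJ_k/\cJ_k(0))\|_{1/2}$ are bounded uniformly in $p$ and $t_0$. This provides initial values for the recursions below.

By Lemma \ref{nodiscs} and Montel's theorem, $\|F_k-p\|_r\to0$ uniformly for each $r<1$. A diagonal argument gives a sequence $\eta_k\to0$ with
\begin{equation}\label{local}
\eta_k\ge e_k,\qquad\|F_k-p\|_{1-\eta_k}\le\eta_k,\qquad 0.99\le\eta_{k+1}/\eta_k\le1.01.
\end{equation}
(For the last property, replace $\eta_k$ by $\sup_j2^{-|j-k|/100}\eta_j$.) Steps 1 and 2 apply to any such sequence. In Step 3 we show that one may take $\eta_k=Ce_k$.

\emph{Step 1: after rotations, $\|Y_k-V\|_{0.9}\le C\eta_k$.}
Lemma \ref{killing} gives $M_k\in\mathfrak m$ with $\|M_k\|\ge c$ and $\|Y_k-X_{M_k}\|_{0.9}\le C\eta_k\|M_k\|$. Let $s_1\ge s_2$ be the two largest singular values of $M_k$, and put $D_k=\|\wedge^2M_k\|=s_1s_2$.

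The spectral theorem gives $JM_k=\pm s_1\xi\xi^*+O(s_2)$ for a unit vector $\xi$. Since $M_k$ is traceless, $\xi^*J\xi=O(s_2/s_1)$, so we may assume that $\xi^*J\xi=0$. After a rotation, $\xi=(-\mathbf e_1,1)/\sqrt2$, and then $X_{J\xi\xi^*}=-V$. Thus
\begin{equation}\label{rankone}
\|Y_k-b_kV\|_{0.9}\le C\big(\eta_k|b_k|+D_k/|b_k|\big),\qquad b_k=\pm\|M_k\|.
\end{equation}
Since $|Y_k(0)|\le1$ and $|V(0)|=1/2$, it follows that $\|M_k\|^2\le C(1+D_k)$.

Let $G_k=f_k\circ F_{k+1}$. Then $|G_k(0)|\le\frac13+o(1)$ by \eqref{third}. The local inverse $f_{k+1}\circ F_k$ maps $(1-\eta_k)\B$ into $\B$, so it expands lengths at $G_k(0)$ by a factor at most $1+C\eta_k$. By Lemma \ref{cartan} there is $g_k\in SU(n,1)$ with $g_k(0)=G_k(0)$ and $\|G_k-g_k\|_{0.6}\le C\eta_k$. Both maps send $0.6\B$ into $0.8\B$. From $Y_{k+1}=\frac12G_k^*Y_k$ we get
\[
M_{k+1}=\tfrac12g_k^{-1}M_kg_k+O(\eta_k\|M_k\|).
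\]
The singular values of $g_k$ are $\ell,1,\dots,1,\ell^{-1}$, where $\ell^2=(1+|g_k(0)|)/(1-|g_k(0)|)\le2+o(1)$. Hence $\|\wedge^2g_k^{\pm1}\|=\ell$, and
\[
D_{k+1}\le\tfrac14\ell^2D_k+C\eta_k\|M_k\|^2\le\tfrac23D_k+C\eta_k.
\]
So $D_k\le C\eta_k$. By \eqref{rankone}, $c\le|b_k|\le C$ and $\|Y_k-b_kV\|_{0.9}\le C\eta_k$.

The curve $s\mapsto f_k(x_k-st_k\nu)$, $0\le s\le1/2$, is an integral curve of $-Y_k$ and stays in $0.4\B$. By Gronwall's inequality, its endpoint $g_k(0)$ has Siegel coordinates $(1-b_k/2,0)+O(\eta_k)$. Comparing the lengths of $Y_{k+1}(0)$ and $\frac12Y_k(g_k(0))$ gives $|b_{k+1}|=|b_k|/(2-b_k)+O(\eta_k)$. For $y_k=1/|b_k|$ this reads
\[
y_{k+1}=2y_k-\operatorname{sgn}b_k+O(\eta_k).
\]
In particular $y_k-1\le\frac12(y_{k+1}-1)+C\eta_k$. As $(y_k)$ is bounded, iteration gives $y_k\le1+C\eta_k$. This excludes $b_k<0$, which would give $y_{k+1}\ge1+c$. So $y_k-1=\frac12(y_{k+1}-1)+O(\eta_k)$, and iterating again gives $b_k=1+O(\eta_k)$.

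\emph{Step 2: translation from one scale to the next.}
Let $\Theta_k=f_k(F_{k+1}+t_{k+1}\nu)$. Then $\Theta_k(0)=0$, and wherever $\Theta_k$ is defined,
\begin{equation}\label{conj}
F_{k+1}-x_{k+1}=(F_k-x_k)\circ\Theta_k.
\end{equation}
Let $g(W,Z)=(W/2,Z/\sqrt2)$, so that $g^*V=2V$. By Step 1, the automorphism $g^{-1}g_k$ fixes the origin and the vector $V(0)$ up to errors $O(\eta_k)$. It is therefore within $O(\eta_k)$ of a unitary map fixing $\mathbf e_1$, that is, of a map $(W,Z)\mapsto(W,U_kZ)$ with $U_k$ unitary.

Now $\Theta_k$ is $G_k$ followed by the flow of $Y_k$ for time $1/2$. The flow of $V$ decreases distances, so it keeps $g(0.6\B)$ inside $0.8\B$ during this time. Gronwall's inequality gives
\begin{equation}\label{affine}
\Theta_k(W,Z)=\Big(\frac{W+1}2,\frac{U_kZ}{\sqrt2}\Big)+O(\eta_k)\quad\text{on }0.6\B.
\end{equation}
In particular, in the coordinate $\zeta$ we have $\|\Theta_k'(0)\|\le2^{-1/2}+C\eta_k\le3/4$.

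\emph{Step 3: \eqref{local} holds with $\eta_k=Ce_k$.}
Put $\lambda(r)=r/(1-r)$, and define $\Delta_k$ by $\Delta_k(\lambda(r))=\|F_k-x_k\|_r$. We claim that there are $d_1>0$ and $k_1$ such that, for $k\ge k_1$,
\begin{equation}\label{contract}
1-r\ge200e_{k+1}\ \text{ and }\ \Delta_{k+1}(\lambda(r))\le d_1\quad\Longrightarrow\quad\lambda(\|\Theta_k\|_r)\le0.9\,\lambda(r).
\end{equation}
Let $r'=1-(1-r)/100$ and $r''=1-(1-r)/200$. If $r\ge1/2$ and $d_1$ is small, the three circles theorem with radii $r,r',r''$ gives $\|F_{k+1}-p\|_{r'}\le d_0$. If $r<1/2$, the same bound follows from \eqref{local}. So $\Theta_k$ maps $r'\B$ into $\B$, by \eqref{cone}. Put $s=r/r'$. The Schwarz--Pick lemma, applied to $z\mapsto\langle\Theta_k(r'zv),v'\rangle/z$ for unit vectors $v,v'$, gives
\[
\|\Theta_k\|_r\le s\,\frac{s+3/4}{1+3s/4}.
\]
Therefore
\[
\lambda(\|\Theta_k\|_r)\le\frac{s+3/4}{1+s}\lambda(s)\le\frac78\cdot\frac{100}{99}\lambda(r),
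\]
which proves \eqref{contract}.

We may assume that $e_k\le1/400$ for $k\ge k_1$. The Schwarz lemma gives $\Delta_{k_1}(\lambda)\le C\lambda$ for $\lambda\le1$. Put $\lambda_k=1/(C_1e_k)$, with $C_1\ge400$ so large that $\lambda_{k_1}\le1$ and $\Delta_{k_1}(\lambda_{k_1})<d_1$. Then $\lambda(r)\le\lambda_k$ implies $1-r\ge200e_k$, and $0.9\lambda_{k+1}\le\lambda_k$.

Suppose that $\Delta_k(\lambda_k)<d_1$. If $\lambda\le\lambda_{k+1}$ and $\Delta_{k+1}(\lambda)\le d_1$, then \eqref{conj} and \eqref{contract} give
\[
\Delta_{k+1}(\lambda)\le\Delta_k(0.9\lambda)<d_1.
\]
Since $\Delta_{k+1}$ is continuous and vanishes at $0$, this holds for all $\lambda\le\lambda_{k+1}$. By induction, $\Delta_k(\lambda_k)\le C(0.9)^k/e_k$. This is at most $Ce_k$, because $e_k\ge c(0.99)^k$. The radius corresponding to $\lambda_k$ is at least $1-C_1e_k$, so \eqref{local} holds with $\eta_k=Ce_k$.

\emph{Step 4.} We repeat Steps 1 and 2 with $\eta_k=Ce_k$. This gives \eqref{S1}. By \eqref{conj} we have $\|F_{k+1}'(0)\|\le(2^{-1/2}+Ce_k)\|F_k'(0)\|$, which gives \eqref{S2}. Finally, let $L_k=\log(\cJ_k/\cJ_k(0))$, with $L_k(0)=0$. By \eqref{conj} and \eqref{affine}, $L_{k+1}=L_k\circ\Theta_k+O(e_k)$ on $\frac12\B$. By \eqref{contract}, $\|\Theta_k\|_{1/2}\le9/19$. So the Schwarz lemma gives $\|L_{k+1}\|_{1/2}\le\frac{18}{19}\|L_k\|_{1/2}+Ce_k$, and \eqref{S3} follows.
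\end{proof}

To apply the proposition we need tame majorants. Let $\varepsilon\ge0$ be bounded and measurable, with $\varepsilon(0+)=0$ and $\varepsilon(t)\le6\varepsilon(s)$ for small $t\le s\le2t$. Then
\begin{equation}\label{majorant}
e(t)=t^{1/100}+10\int_0^T\min(s/t,t/s)^{1/100}\varepsilon(s)\frac{ds}s
\end{equation}
is tame, and $e(t)>\varepsilon(t)$ for small $t$. By Fubini's theorem and Young's inequality,
\begin{equation}\label{young}
\int_t^Te\,\frac{ds}s\le C+C\int_t^T\varepsilon\,\frac{ds}s,\qquad\int_0^Te^2\frac{ds}s\le C+C\int_0^T\varepsilon^2\frac{ds}s.
\end{equation}

\subsection{A single weakly pseudoconvex point}

\begin{proof}[Proof of Theorem \ref{converse}\textup{(a)}]
Let $\varepsilon(t)=1-S_\Omega(p_t)$. By \eqref{third} and Lemma \ref{mobius}, $\varepsilon(t)\le6\varepsilon(s)$ for small $t\le s\le2t$. So the integral diverges if $\varepsilon$ does not tend to zero. Assume that it does. Every bounded $C^2$ domain is of class $C^{2,\omega}$ for some concave gauge $\omega$, so it suffices to prove \eqref{tradeoff}.

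Let $\rho$ be a $C^{2,\omega}$ defining function with $d\rho_p(\nu_p)=-1$. Let $v$ be a unit complex tangent vector at $p$ on which the Levi form vanishes. Then $\rho(p+zv)=\re(bz^2)+O(|z|^2\omega(|z|))$ for some $b\in\C$. Since $\omega(r)\ge cr$, for small $t$ and $z$ we have
\[
\rho(p_t+zv+bz^2\nu_p)\le-t/2+C_2|z|^2\omega(|z|).
\]
Given a small $r$, put $t=4C_2r^2\omega(r)$. Enlarging $C_2$, we may assume $t\ge r^3$. The disc $z\mapsto p_t+zv+bz^2\nu_p$, $|z|<r$, lies in $\Omega$. So every chart at $p_t$ has $|f'(p_t)v|\le1/r$, and hence $\|F'(0)\|\ge r$. Apply Proposition \ref{structure} with $K=\{p\}$ and the function \eqref{majorant}. Then \eqref{S2} and \eqref{young} give \eqref{tradeoff}.
\end{proof}

\subsection{The measure of the weakly pseudoconvex set}

\begin{proof}[Proof of Theorem \ref{converse}\textup{(b)}]
We apply Proposition \ref{structure} with $K=b\Omega$ and the function \eqref{majorant}, which satisfies $\int_0^Te^2\,dt/t<\infty$. Extend $\cL$ to the collar by
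\[
\cL=4\delta^{n+1}\det\big(\partial_j\bar\partial_l(-\log\delta)\big).
\]
This is a polynomial in $\delta$ and its derivatives of order at most two, and on $b\Omega$ it equals the Levi determinant. It is nonnegative because $-\log\delta$ is plurisubharmonic. Along a normal, $\nabla\delta$ is constant and the real Hessian of $\delta$ is $-\mathrm{II}(I-t\,\mathrm{II})^{-1}$, where $\mathrm{II}$ is the shape operator. Hence $|\partial_t\cL|\le C$ near $b\Omega$, where $\partial_t$ denotes differentiation along the normals. On the collar we use the measure $d\mu=dt\,d\sigma$, which is $1+O(\delta)$ times Lebesgue measure.

\emph{Step 1: the distance function in a chart.}
Let $f$ be the chart at $p_t$, let $|\zeta|<1/2$, and write $y=F(\zeta)=q_s$ with $q\in b\Omega$. By \eqref{S1}, $|\nu_q-\nu_p|\le Ce(t)$, and so
\[
f'(y)\nu_q=V(\zeta)/t+O(e(t)/t)+O(e(t)/s).
\]
On $F(\frac12\B)$ the chart preserves Kobayashi lengths up to a factor $1+O(e(t))$. On the other hand, the chart at $y$ shows that $\nu_q$ has Kobayashi length $(1+O(e(s)))/(2s)$ at $y$. Thus $s=tR(\zeta)(1+O(e(s)+e(t)))$. In particular $s$ is comparable to $t$, and $e(s)$ to $e(t)$. We conclude that on $\frac12\B$
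\begin{equation}\label{distance}
\delta\circ F=t\big(R+O(e(t))\big),\qquad tf'(y)\nu_q=V+O(e(t)).
\end{equation}

\emph{Step 2: $\cL$ is nearly constant in the mean.}
Put $m=m(p_t)=t^{n+1}|\cJ(0)|^{-2}$ and $\cB=F(\frac14\B)$. The plurisubharmonic functions $v=-\log(\delta\circ F/t)$ and $v_0=-\log R$ differ by $O(e(t))$ on $\frac12\B$. In Siegel coordinates the complex Hessian of $v_0$ has determinant $\frac14R^{-n-1}$. So \eqref{S3} and \eqref{distance} give
\[
(dd^cv)^n=\big(1+O(e(t))\big)\frac{\cL\circ F}m\,(dd^cv_0)^n.
\]
The Chern--Levine--Nirenberg inequality \cite{CLN} bounds the mixed Monge--Amp\`ere masses of plurisubharmonic functions on compact sets in terms of their sup norms. For $\chi\in C^2_c(\frac14\B)$ it yields
\[
\int\chi\big((dd^cv)^n-(dd^cv_0)^n\big)=\sum_{j=0}^{n-1}\int(v-v_0)\,dd^c\chi\wedge(dd^cv)^j\wedge(dd^cv_0)^{n-1-j}=O(e(t)\|\chi\|_{C^2}).
\]
By \eqref{S3}, $F^*\mu$ is a constant multiple of $(1+O(e(t)))R^{n+1}(dd^cv_0)^n$. Therefore
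\begin{equation}\label{weak}
\int_{\cB}\frac{\cL}m\,d\mu\le C\mu(\cB),\qquad\Big|\int_{\cB}(\chi\circ f)\Big(\frac{\cL}m-1\Big)d\mu\Big|\le Ce(t)\|\chi\|_{C^2}\,\mu(\cB).
\end{equation}
Taking a fixed $\chi\ge0$, we see that $m$ is $1+o(1)$ times a weighted mean of $\cL$ over $\cB$. Also $|\det F'(0)|\le Ct\|F'(0)\|^{n-1}\le t^{(n+1)/2-o(1)}$ by \eqref{S1} and \eqref{S2}. Hence
\begin{equation}\label{mlimit}
m(p_t)\to\cL(p)\ \text{ uniformly in $p$},\qquad m(p_t)\ge\sqrt t\ \text{ for small $t$}.
\end{equation}

\emph{Step 3: a partition of unity.}
Fix a small $T_1$. Let $\{x_i\}$ be a maximal subset of $\{0<\delta\le T_1\}$ whose points have mutual Kobayashi distances at least $1/10$. Let $f_i,\cB_i,m_i,\cJ_i$ be the objects attached to $x_i$, and put $t_i=\delta(x_i)$. The sets $F_i(\frac1{10}\B)$ cover $\{0<\delta\le T_1\}$.

If $\cB_i$ meets $\cB_j$, then $\zeta=f_j(x_i)$ lies in $\frac12\B$. These points are uniformly separated, so for each $j$ there are boundedly many such $i$. The map $f_j\circ F_i$ preserves lengths at $0$ up to a factor $1+O(e(t_j))$. The invariant volume has density $R^{-n-1}$ in Siegel coordinates, so
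$|\cJ_i(0)|^2=(1+O(e(t_j)))|\cJ_j(\zeta)|^2R(\zeta)^{n+1}$. By \eqref{S3} and \eqref{distance},
\begin{equation}\label{ratio}
\kappa_{ij}:=m_j/m_i=1+O(e(t_j)).
\end{equation}

Fix a nonnegative $\beta\in C_c^\infty(\frac14\B)$ equal to one on $\frac18\B$, and let $\chi_i=\beta\circ f_i/\sum_l\beta\circ f_l$. Choose $T_2$ so small that every $\cB_j$ which meets $\{\delta\le T_2\}$ lies in $\{\delta<T_1\}$. For such $j$, the Cauchy estimates for the maps $f_l\circ F_j$ show that the functions $\chi_i\circ F_j$ are uniformly bounded in $C^3(\frac14\B)$.

\emph{Step 4: cancellation of the first order terms.}
Define
\[
\Phi=\sum_i\chi_i\Big(\log m_i+\frac{\cL}{m_i}\Big),\qquad I(t)=\int_{b\Omega}\Phi(p_t)\,d\sigma(p).
\]
Since $\sum\chi_j=1$ and $\sum\partial_t\chi_i=0$, we have $\partial_t\Phi=\sum_i\chi_i\,\partial_t\cL/m_i+\sum_j\Gamma_j$, where
\[
\Gamma_j=\sum_i\chi_j\,\partial_t\chi_i\Big[(\kappa_{ij}-1-\log\kappa_{ij})+(\kappa_{ij}-1)\Big(\frac{\cL}{m_j}-1\Big)\Big].
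\]
By \eqref{mlimit}, the sum containing $\partial_t\cL$ is $O(\delta^{-1/2})$, which is $\mu$-integrable. By \eqref{distance}, $t_j\chi_j\partial_t\chi_i=\chi\circ f_j+O(e(t_j))$, where $\chi=(\chi_j\circ F_j)\,d(\chi_i\circ F_j)(V)$ has bounded $C^2$ norm. So \eqref{weak} and \eqref{ratio} give
\[
\Big|\int\Gamma_j\,d\mu\Big|\le C\frac{e(t_j)^2}{t_j}\mu(\cB_j),\qquad\int|\Gamma_j|\,d\mu\le\frac C{t_j}\mu(\cB_j).
\]

We integrate $\partial_t\Phi$ over $\{t<\delta<T_2\}$. For the $\cB_j$ contained in this set we use the first estimate. For those that meet $\{\delta=s\}$, where $s=t$ or $s=T_2$, we use the second. The latter lie in $\{\delta\le Cs\}$ and have $t_j\ge cs$, so by bounded overlap they contribute $O(1)$. Thus
\[
|I(T_2)-I(t)|\le C+C\int_0^Te(s)^2\frac{ds}s,
\]
and $I$ is bounded below.

Now average $I$ over $[t,2t]$. By \eqref{weak}, the terms $\chi_i\cL/m_i$ contribute at most $C$. Given $\gamma>0$, \eqref{mlimit} shows that $\sum\chi_i(p_s)\log m_i\le\log(\cL(p)+\gamma)$ for all $p$ and all small $s$. Hence $\int_{b\Omega}\log(\cL+\gamma)\,d\sigma\ge-C$ with $C$ independent of $\gamma$. Letting $\gamma\to0$ finishes the proof.
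\end{proof}

\section{Lemmata}

The first two lemmas concern the geometry of the ball. The second is a stable form of Cartan's uniqueness theorem, and its proof uses a numerical range estimate in the manner of Harris \cite{H}.

\begin{lemma}\label{mobius}
If $f:\Omega\to\B$ is an embedding with $(1-\eta)\B\subset f(\Omega)$, and $|f(x)|\le1/2$, then $S_\Omega(x)\ge1-6\eta$.
\end{lemma}

\begin{proof}
Let $g$ be an automorphism of $\B$ sending $a=f(x)$ to $0$. If $1-\eta\le|\zeta|<1$, then
\[
1-|g(\zeta)|\le1-|g(\zeta)|^2=\frac{(1-|a|^2)(1-|\zeta|^2)}{|1-\langle\zeta,a\rangle|^2}\le6\eta.
\]
So the image of $g\circ f$ contains all points of norm less than $1-6\eta$.
\end{proof}

\begin{lemma}\label{cartan}
Let $r<1$, and let $\eta>0$ be small in terms of $r$. Let $\Theta:(1-\eta)\B\to\B$ be holomorphic with $|\Theta(0)|\le1/2$, and suppose that $\Theta'(0)$ multiplies the length of every vector by at least $1-\eta$. Then there is an automorphism $g$ of $\B$ with $g(0)=\Theta(0)$ and $\|\Theta-g\|_r\le C(r)\eta$.
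\end{lemma}

\begin{proof}
After composing with an automorphism, $\Theta(0)=0$ and $\Theta'(0)$ is positive Hermitian. Expand $\Theta((1-\eta)\zeta)=\sum_{m\ge1}P_m(\zeta)$ in homogeneous polynomials. Then $(1-2\eta)I\le P_1\le I$. For a unit vector $v$, the function $z\mapsto\sum\langle P_m(v),v\rangle z^{m-1}$ is bounded by one on the unit disc, and its constant term is at least $1-2\eta$. So its other coefficients have modulus at most $1-(1-2\eta)^2\le4\eta$.

Let $m\ge2$, let $v,v'$ be unit vectors, and put $\zeta=v+e^{i\theta}v'/m$. The coefficient of $e^{-i\theta}$ in $\langle P_m(\zeta),\zeta\rangle$ is $\langle P_m(v),v'\rangle/m$. Hence $|P_m(v)|\le4\eta m(1+1/m)^{m+1}\le16m\eta$. Summing over $m$ proves the lemma.
\end{proof}

In the remaining lemmas we use the setting and notation of Section 3. The next statement is essentially due to Qin \cite{Q}. We include a short proof, which ends with the classical Remmert--Stein argument for product domains.

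\begin{lemma}\label{nodiscs}
If $S_\Omega(p_t)\to1$ as $t\to0$, then every holomorphic map $\psi$ from the unit disc $\mathbb D$ into $\overline\Omega$ with $\psi(0)=p$ is constant.
\end{lemma}

\begin{proof}
Put $\nu=\nu_p$, and choose $o(1)$-charts $f_t$ at $p_t$. Since $|\det F_t'(0)|\ge t^n$, there is a sequence $t\to0$ along which $|\det F'_{t/2}(0)|\ge2^{-n-1}|\det F_t'(0)|$. We consider only these $t$.

By the Schwarz lemma, $\|F_{t/2}-p\|_{r_0}\le d_0$ for a fixed $r_0>0$. By \eqref{cone}, $f_t(F_{t/2}+\frac t2\nu)$ maps $r_0\B$ into $\B$. It fixes $0$, and its Jacobian there has modulus at least $2^{-n-1}$. So its image contains a fixed ball $r_1\B$, and \eqref{cone} gives $\delta\circ F_t\ge t/4$ on $r_1\B$.

By Diederich and Forn\ae ss \cite{DF}, a bounded pseudoconvex $C^2$ domain carries a negative plurisubharmonic function $v$ with $-v$ comparable to $\delta^\kappa$ for some $\kappa>0$. The functions $-t^{-\kappa}v\circ F_t$ are positive and superharmonic, and at least $c$ on $r_1\B$. Comparing them with radial harmonic functions on a shell, we find for each $r<1$ a constant $c_r>0$ such that
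\begin{equation}\label{hopf}
\delta\circ F_t\ge c_rt\quad\text{on }r\B\text{ for small }t.
\end{equation}

After shrinking the disc, $\psi$ is holomorphic near $\overline{\mathbb D}$ and stays close to $p$, and the $C^1$ function $a(z)=\partial\delta_{\psi(z)}(\nu)$ is nonzero with $|\arg a|<\pi/4$. Solving a Dirichlet problem gives a zero-free function $h$, holomorphic on $\mathbb D$ and continuous on $\overline{\mathbb D}$, with $|h(0)|=1$, $|\arg h|<\pi/4$, and $ah>0$ on $b\mathbb D$. For small $w\in\C$ the discs $\psi_w=\psi+wh\nu$ satisfy
\[
\delta\circ\psi_w\ge2\re(wah)-C|w|^2.
\]
So $\psi_w(b\mathbb D)\subset\Omega$ for all $w$ in a small disc $D=\{|w-c|<c\}$, and $\psi_w(\overline{\mathbb D})\subset\Omega$ for small $w>0$. By the continuity principle, $\psi_w(\overline{\mathbb D})\subset\Omega$ for all $w\in D$. In particular $p+wh(0)\nu\in\Omega$ for $w\in D$, which forces $h(0)=1$.

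Along a subsequence, $F_t\to F$ on $\B$ and $f_t(\psi_{tw}(z))\to G(w,z)$ on $\{\re w>0\}\times\mathbb D$. Since $G(1,0)=0$, the map $G$ takes values in $\B$, and $F(G(w,z))=\psi(z)$. As $\delta(p+tw\nu)/t\to\re w$, \eqref{hopf} shows that $|G(w,0)|\to1$ when $\re w\to0$. For fixed $z$, the Kobayashi distance between $G(w,z)$ and $G(w,0)$ is bounded. So $G(w,z)-G(w,0)$ tends to zero as $\re w\to0$. Being holomorphic in $w$, it vanishes identically. Thus $\psi(z)=F(G(1,0))=p$.
\end{proof}

\begin{lemma}\label{killing}
Let $\eta$ be small in terms of $\Omega$, and let $t\le\eta$. Suppose that an $\eta$-chart at $p_t$ satisfies $\|F-p\|_{1-\eta}\le\eta$, and put $Y=t(F')^{-1}\nu_p$. Then there is $M\in\mathfrak m$ with
\[
\|M\|\ge c,\qquad\|Y-X_M\|_{0.9}\le C\eta\|M\|,
\]
where $c,C>0$ depend only on $\Omega$.
\end{lemma}

\begin{proof}
Put $\Theta_h=f(F+th\nu_p)$. By \eqref{cone}, $\Theta_h$ maps $(1-\eta)\B$ into $\B$ if $|h|\le1$ and $\re h\ge C_0\eta|h|$. It satisfies $\partial_h\Theta_h=\Theta_h'Y$.

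We first find the size of $Y$. Fix a small $c_1=c_1(n)$, and let $\tau$ be the largest number in $(0,1]$ such that $\|\Theta_s-\id\|_{0.95}\le c_1$ for $0\le s\le\tau$. For these $s$ the Cauchy estimates give $\|\Theta_s'-I\|_{0.94}\le1/2$. Since $\Theta_\tau-\id=(\int_0^\tau\Theta_s'\,ds)Y$,
\[
\tfrac12\tau|Y|\le|\Theta_\tau-\id|\le\tfrac32\tau|Y|\qquad\text{on }0.94\B.
\]
Thus $\|Y\|_{0.94}\le2c_1/\tau$. The flow of $Y$ therefore exists on $0.93\B$ for complex times $|h|\le2\tau$, moves points by at most $4c_1$, and is given by $\Theta_h$. Since $F(0)-t\nu_p\notin\Omega$, we must have $2\tau<1$. Hence $\|\Theta_\tau-\id\|_{0.95}=c_1$. As $\|\Theta_\tau-\id\|_{0.96}\le2$, the three circles theorem gives $\|\Theta_\tau-\id\|_{0.9}\ge c$, so
\begin{equation}\label{size}
\|Y\|_{0.9}\ge c/\tau.
\end{equation}

Next let $0\le s\le\tau$ and $h=2C_0\eta\tau+is$. Both $\Theta_h$ and $\Theta_{\bar h}$ map $(1-\eta)\B$ into $\B$, and $\Theta_{\bar h}\circ\Theta_h=\Theta_{2\re h}=\id+O(\eta)$ on $\frac12\B$. The map $\Theta_{\bar h}$ expands lengths at $\Theta_h(0)$ by a factor at most $1+C\eta$. So $\Theta_h'(0)$ multiplies lengths by at least $1-C\eta$. By Lemma \ref{cartan}, $\Theta_h$ is within $O(\eta)$ of an automorphism on $0.93\B$, and hence so is $\Theta_{is}$.

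To pass from the flow to its generator, define for $\zeta,\xi\in0.92\B$
\[
\Pi_s(\zeta,\xi)=\frac{\log\det\Theta_{is}'(\zeta)+\overline{\log\det\Theta'_{is}(\xi)}}{n+1}-\log\frac{1-\langle\Theta_{is}\zeta,\Theta_{is}\xi\rangle}{1-\langle\zeta,\xi\rangle}.
\]
We use principal branches, which is possible because $c_1$ is small. This expression vanishes if $\Theta_{is}$ is replaced by an automorphism close to the identity, so $\Pi_s=O(\eta)$. It is holomorphic in $(\zeta,\bar\xi)$, so its first derivatives are $O(\eta)$ for $\zeta,\xi\in0.9\B$. Let a dot denote $\partial/\partial s$. Differentiating the identity
\[
\Pi_{s+s'}(\zeta,\xi)=\Pi_s(\Theta_{is'}\zeta,\Theta_{is'}\xi)+\Pi_{s'}(\zeta,\xi)
\]
at $s'=0$ gives $\dot\Pi_s=\dot\Pi_0+O(\eta/\tau)$. Integrating over $[0,\tau]$ gives $\dot\Pi_0=O(\eta/\tau)$. With $\Xi=iY$, this says that
\begin{equation}\label{linear}
\frac{\dv\Xi(\zeta)+\overline{\dv\Xi(\xi)}}{n+1}+\frac{\langle\Xi(\zeta),\xi\rangle+\langle\zeta,\Xi(\xi)\rangle}{1-\langle\zeta,\xi\rangle}=O(\eta/\tau)\qquad\text{for }\zeta,\xi\in0.9\B.
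\end{equation}

The left side is real linear in $\Xi$ and vanishes on the infinitesimal automorphisms $iX_M$. These are the fields $b+A\zeta-\langle\zeta,b\rangle\zeta$ with $b\in\C^n$ and $A$ skew-Hermitian. Choose $M$ so that $\Xi=iY-iX_M$ has $\Xi(0)=0$ and $\Xi'(0)$ Hermitian. Then \eqref{linear} holds for this field.

Setting $\zeta=\xi=0$, and then only $\xi=0$, gives $\dv\Xi=O(\eta/\tau)$. So $\langle\Xi(\zeta),\xi\rangle+\langle\zeta,\Xi(\xi)\rangle=O(\eta/\tau)$. The terms linear in $\bar\xi$ give $\Xi(\zeta)+\Xi'(0)\zeta=O(\eta/\tau)$, and differentiating at $0$ gives $\Xi'(0)=O(\eta/\tau)$. Hence $\|Y-X_M\|_{0.9}\le C\eta/\tau$. By \eqref{size}, $\|M\|\ge c/\tau\ge c$, and the lemma follows.
\end{proof}

\section{Some open problems}

Theorem \ref{converse}(a) uses the squeezing function along one normal only, whereas (b) assumes a uniform rate.

\begin{problem}
Let $\Omega$ be a bounded pseudoconvex $C^2$ domain. Is almost every $p\in b\Omega$ with $\int_0^T(1-S_\Omega(p_t))^2\,dt/t<\infty$ strictly pseudoconvex?
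\end{problem}

The slowness of $\varepsilon$ was used only to choose the sequence $(a_k)$ in Section 2.

\begin{problem}
Do the examples in Theorem \ref{main}(i) and (ii) exist for every concave gauge for which the corresponding integral diverges?
\end{problem}

The mean value estimate \eqref{weak} holds for every bounded $C^2$ domain satisfying \eqref{limit}, since its proof does not use the square Dini condition.

\begin{problem}
Can \eqref{limit} be characterized, among bounded pseudoconvex $C^2$ domains, by a mean value condition on the Levi form alone?
\end{problem}

\begin{thebibliography}{99}

\bibitem{C} L. Carleson, \emph{On mappings, conformal at the boundary}, J. Analyse Math. \textbf{19} (1967), 1--13.

\bibitem{CLN} S. S. Chern, H. I. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

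\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2679--2696.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{DFW} K. Diederich, J. E. Forn\ae ss and E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. \textbf{24} (2014), 2124--2134.

\bibitem{DN} E. Doubtsov and A. Nicolau, \emph{Symmetric and Zygmund measures in several variables}, Ann. Inst. Fourier \textbf{52} (2002), 153--177.

\bibitem{FW} J. E. Forn\ae ss and E. F. Wold, \emph{A non-strictly pseudoconvex domain for which the squeezing function tends to 1 towards the boundary}, Pacific J. Math. \textbf{297} (2018), 79--86.

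\bibitem{H} L. A. Harris, \emph{The numerical range of holomorphic functions in Banach spaces}, Amer. J. Math. \textbf{93} (1971), 1005--1019.

\bibitem{JK} S. Joo and K.-T. Kim, \emph{On boundary points at which the squeezing function tends to one}, J. Geom. Anal. \textbf{28} (2018), 2456--2465.

\bibitem{K} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. (2) \textbf{15} (1969), 185--192.

\bibitem{N} N. Nikolov, \emph{Behavior of the squeezing function near h-extendible boundary points}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3455--3457.

\bibitem{Q} X. Qin, \emph{Normal limits of the squeezing function and strict pseudoconvexity}, arXiv:2611.16703 (2026).

\bibitem{Y} S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. \textbf{221} (2009), 547--569.

\bibitem{Z1} A. Zimmer, \emph{A gap theorem for the complex geometry of convex domains}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7489--7509.

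\bibitem{Z2} A. Zimmer, \emph{Characterizing strong pseudoconvexity, obstructions to biholomorphisms, and Lyapunov exponents}, Math. Ann. \textbf{374} (2019), 1811--1844.

\end{thebibliography}

\end{document}
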